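\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cyc}{\operatorname{cyc}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Sorting Random Pancake Stacks by Runs of Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  In the burnt pancake problem, a signed permutation of $n$ elements has to
  be sorted by prefix reversals, also called flips. The best known upper
  bound on the average number of flips is $7n/4+O(1)$, and Cibulka
  conjectured that the true value is $n+\Theta(n/\log n)$. We prove the
  conjecture and determine its constant: the average is
  $n+(1+o(1))\,n/\log_2 n$. To this end, we group the flips into
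  \emph{runs} of almost $\log_2 n$ flips, of which only the first is wasted,
  and we find an order in which nearly all runs can be carried out. It
  follows that unburnt pancakes need $(1+o(1))\,n$ flips on average, where
  $17n/12+O(1)$ was known. The method also shows that the average number of
  prefix block moves needed to sort a permutation is
  $n/2+(1+o(1))\,n/(4\log_2 n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A stack of pancakes can be rearranged by sliding a spatula below one of them
and turning over everything above the spatula. The \emph{pancake problem}
asks how many such flips it takes to sort the stack by size~\cite{dweighter}.
In the \emph{burnt} version, due to Gates and Papadimitriou~\cite{gates},
every pancake must also end up with its burnt side down. A flip brings
together at most one pair of pancakes that belong together, so a typical
stack of $n$ pancakes needs at least about $n$ flips. In a random burnt
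stack, however, a useful flip exists only with probability about $1/2$, and
the algorithms analyzed so far waste a constant fraction of their flips.

We want to know how much waste is really necessary. We cut the work into
\emph{runs} of consecutive useful flips and spend one wasted flip on starting
each run. At any moment only a tiny fraction of the runs can be carried out.
But each run stirs the stack and so gives the others a new chance.

\subsubsection{Motivation.}
Stacks and flips form the vertices and edges of the pancake graph and the
burnt pancake graph, which have been studied as interconnection networks for
parallel computers~\cite{cohen,heydari}. The average number of flips is the
average length of a shortest route in such a network. Flips and block moves
are also basic operations in the study of genome rearrangements. If arbitrary
reversals are allowed, a signed permutation can be sorted in $n+O(1)$ steps;
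see~\cite{hannenhalli}. Our result gives the typical price of allowing only
prefixes.

\subsubsection{Problem definition.}
A \emph{pancake} has two distinguishable \emph{sides}. A \emph{stack} is a
sequence of distinct pancakes, each of which lies with one of its sides up.
Hence, there are $2^n n!$ stacks of $n$ pancakes. A \emph{block} is a set of
consecutive pancakes. A \emph{flip} turns over a block that starts at the
top; this reverses the order of its pancakes and turns each of them. We write
$d(\sigma,\tau)$ for the least number of flips that transform $\sigma$ into
$\tau$. All logarithms are binary.

\begin{problem}[\textbf{Average burnt pancake distance}]
  Determine the average $a(n)$ of $d(\sigma,\tau)$ over all pairs of stacks
  $\sigma,\tau$ of $n$ pancakes.
\end{problem}

By relabeling, either of the two stacks may be fixed. Cibulka~\cite{cibulka}
conjectured in 2009 that $a(n)=n+\Theta(n/\log n)$.

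We also consider two variants. In the \emph{unburnt} one, the sides of a
pancake are not distinguished. In the other one, an ordinary permutation is
sorted by \emph{prefix block moves}, or prefix transpositions, which replace
a sequence of blocks $A\,B\,C$ by $B\,A\,C$. Here $C$ may be empty.

\subsubsection{Our contribution.}
We prove Cibulka's conjecture in the sharper form
\[
  a(n)=n+\frac{n}{\log n}+O\!\left(\frac{n\log\log n}{\log^2 n}\right).
\]
We first tighten Cibulka's counting argument to get the lower bound
(Sec.~\ref{sec:pairs}). Our main result is the matching upper bound
(Sec.~\ref{sec:runs}). It also determines the leading term for unburnt
pancakes. Then we carry both bounds over to prefix block moves
(Sec.~\ref{sec:blocks}). Table~\ref{table:results} compares the results with
earlier ones.

Parts of our analysis resemble the work of Fink and Pupyrev~\cite{fink} on block
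crossings in metro maps. They measure progress in \emph{good pairs}, and they
merge lines that stay together into one representative. The lines that remain
to be treated individually are bounded by summing over a table of pairs and
applying the Cauchy--Schwarz inequality. We also use a table and this inequality for the runs that
our algorithm misses. Our table is indexed by pairs of steps and measures how
much the runs available in the two steps overlap. Merging the completed runs
leaves a smaller instance of the same problem, which yields the exact
constant. We need no theorem of~\cite{fink}. To choose the next run without
biasing the later ones, we use the soft local times of Popov and
Teixeira~\cite{popov}.

\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|l|c|c|c|c|}
    \hline
    operation & \multicolumn{2}{c|}{earlier bounds}
              & \multicolumn{2}{c|}{this paper}\\
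              & lower & upper & \multicolumn{2}{c|}{}\\
    \hline\hline
    burnt flips & $n+\frac{n}{16\log n}-\frac32$ \cite{cibulka}
      & $\frac74n+5$ \cite{cibulka}
      & $n+(1+o(1))\frac{n}{\log n}$ & Sec.~\ref{sec:runs}\\
    unburnt flips & $n-2$ \cite{cibulka}
      & $\frac{17}{12}n+9$ \cite{cibulka}
      & $\le n+(1+o(1))\frac{n}{\log n}$ & Sec.~\ref{sec:runs}\\
    prefix block moves & $\frac n2-O(1)$ \cite{dias}
      & $n-\Omega(\log n)$ \cite{chitturi12}
      & $\frac n2+(1+o(1))\frac{n}{4\log n}$ & Sec.~\ref{sec:blocks}\\
    \hline
  \end{tabular}
  \medskip
  \caption{The average number of operations needed for sorting.}
  \label{table:results}
\end{table}

\subsubsection{Related work.}
The closest work is that of Cibulka~\cite{cibulka}, who proved the bounds in
the first two rows of Table~\ref{table:results}. He also experimented with a
greedy rule that chooses each wasted flip so that many useful flips follow.
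Our runs rest on the same intuition. We are not aware of a later improvement
of his bounds.

Most research concerns the worst case. For burnt pancakes, Gates and
Papadimitriou~\cite{gates} gave the bounds $3n/2-1$ and $2n+3$; the additive
terms were improved by Cohen and Blum~\cite{cohen} and by
Cibulka~\cite{cibulka}. For unburnt pancakes, Heydari and
Sudborough~\cite{heydari} proved a lower bound of about $15n/14$, and
Chitturi et~al.~\cite{chitturi09} an upper bound of $18n/11+O(1)$. Computing
the unburnt distance is NP-hard~\cite{bulteau}. Optimal or nearly optimal
sequences are known for special burnt stacks, such as the sorted stack with
all pancakes turned~\cite{heydari,pierre,jaeger} and the simple stacks of
Labarre and Cibulka~\cite{labarre}.

Sorting by prefix block moves was introduced by Dias and
Meidanis~\cite{dias}. Their lower bound by breakpoints gives the entry in the
table. The only earlier upper bounds that we know are for the worst case;
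see~\cite{chitturi12}. The alternating cycles that we cut into runs are those
of the breakpoint graph of Bafna and Pevzner~\cite{bafna}.

\section{Flips and Good Pairs}
\label{sec:pairs}

We begin with some terminology. A \emph{link} of a stack is a pair of sides
that touch. A stack of $n+1$ pancakes has $n$ links, and we call their $2n$
sides \emph{inner}. The links of the target stack are the \emph{good pairs}.
A flip \emph{at} a link cuts this link, joins its upward-facing side to the
top side of the stack, and makes its other side the new top side. Throughout,
$n$ is sufficiently large and $\ell=\log n$.

\begin{lemma}
  \label{lem:blocks}
  \begin{enumerate}
    \item[(i)] If $\tau$ is obtained by cutting $\sigma$ into $k$ blocks,
      permuting them, and turning some of them over, then
      $d(\sigma,\tau)\le 3k$.
    \item[(ii)] Deleting the same pancakes from $\sigma$ and $\tau$ does not
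      increase $d(\sigma,\tau)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), we place the blocks from the bottom upwards. Each is flipped to
  the top, turned if necessary, and flipped into its place. For (ii), note
  that a flip acts on the remaining pancakes as a flip or not at all.
\end{proof}

\subsubsection{A lower bound.}
The useful flips can be ordered in only $n!$ ways, while there are $2^nn!$
stacks. Cibulka~\cite{cibulka} observed that the wasted flips have to supply
the missing $n$ bits. We repeat his count with sharper estimates.

\begin{theorem}
  \label{thm:lower}
  $a(n)\ge n+n/\ell-O(n\log\ell/\ell^2)$.
\end{theorem}
\begin{proof}
  We fix $\sigma$. In this proof, the contact of the bottom side with the
  plate counts as a link, so that every flip cuts one of $n$ links. A random
  stack $\tau$ shares at most one link with $\sigma$ in expectation. Call
  $\tau$ \emph{typical} if it shares at most $\sqrt n$ links. By Markov's
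  inequality, all but a fraction $1/\sqrt n$ of the stacks are typical.

  Let $K=\lfloor n/(\ell+2\log\ell)\rfloor$, and consider a sequence of at
  most $n-\sqrt n+K$ flips that leads from $\sigma$ to a typical stack. A cut
  is \emph{fresh} if it cuts a link of $\sigma$ for the first time. At least
  $n-\sqrt n$ cuts are fresh, so at most $K$ are not. There are $n-i+1$
  choices for the $i$-th fresh cut and at most $n$ choices for any other cut.
  Choosing also the length of the sequence and the places of the cuts that
  are not fresh, we get at most
  \[
    (2n+1)\,n!\sum_{u\le K}\binom{2n}{u}n^u
    \;\le\;(2n+1)\,n!\left(\frac{2en^2}{K}\right)^{K}
  \]
  sequences. The logarithm of the last factor is
  $K(\ell+\log\ell+O(1))\le n-K$. Hence, these sequences reach at most a
  fraction $(2n+1)2^{-K}$ of all stacks. It follows that
  $a(n)\ge n+K-O(\sqrt n)$.
\end{proof}

\subsubsection{Random pairs as a target.}
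For the upper bound, it is inconvenient that the good pairs have to form a
stack. We therefore allow any set $Y$ of disjoint pairs of sides as a target,
and we charge for the pairs that are missed. Writing $Y\setminus\tau$ for the
pairs of $Y$ that are not links of $\tau$, we define
\[
  \cost(\sigma,Y)=\min_{\tau}\bigl(d(\sigma,\tau)+3\,|Y\setminus\tau|\bigr).
\]
For any two targets,
\begin{equation}
  \label{eq:lipschitz}
  \cost(\sigma,Y)\le\cost(\sigma,Y')+3\,|Y\setminus Y'|.
\end{equation}
Let $b(n)$ be the expectation of $\cost(\sigma,Y)$, where $\sigma$ has $n$
links and $Y$ is a uniformly random perfect matching of its inner sides.
Doing nothing shows that $b(n)\le 3n$.

To compare $a$ and $b$, we use the fact that two random matchings form few
cycles. Fix a perfect matching $M$ of $2n$ sides. A \emph{symmetry} is a
permutation of these sides that maps $M$ to itself. For a perfect matching
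$Y$, let $\cyc(Y)$ be the number of alternating cycles of $M$ and $Y$, where
a common pair counts as a cycle. If $Y$ is uniformly random, we can reveal it
by walking along the cycles. When $i$ pairs remain, the next pair closes a
cycle with probability $1/(2i-1)$. Thus
\begin{equation}
  \label{eq:cycles}
  \E\cyc(Y)=\sum_{i=1}^n\frac1{2i-1}=O(\log n).
\end{equation}

\begin{lemma}
  \label{lem:coupling}
  For every perfect matching $Y'$, a uniformly random perfect matching $Y$
  and a uniformly random symmetry $\pi$ can be coupled so that
  $\E|Y\setminus\pi(Y')|\le\cyc(Y')+O(\log n)$.
\end{lemma}
\begin{proof}
  We walk along the cycles of $M$ and $Y'$, one after the other, and list the
  sides as $u_1,v_1,\dots,u_n,v_n$ with $\{u_i,v_i\}\in M$. All but
  $\cyc(Y')$ pairs of $Y'$ have the form $\{v_i,u_{i+1}\}$. We make such a
  list also for a uniformly random matching $Y_0$. The symmetry $\pi_0$ that
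  maps the first list to the second satisfies
  $|Y_0\setminus\pi_0(Y')|\le\cyc(Y')+\cyc(Y_0)$. Now let $\varphi$ be a
  uniformly random symmetry, independent of $Y_0$. Both $Y=\varphi(Y_0)$ and
  $\pi=\varphi\pi_0$ are uniformly distributed, and (\ref{eq:cycles}) gives
  the bound.
\end{proof}

\begin{lemma}
  \label{lem:ab}
  $b(n)\le b(n-1)+6$ and $a(n+1)\le b(n)+O(\log n)$.
\end{lemma}
\begin{proof}
  To \emph{drop} two sides from a perfect matching, we delete them and, unless
  they were paired with each other, pair their partners. This loses at most
  two pairs. By symmetry, it turns a uniformly random matching into a
  uniformly random matching of the other sides. For the first claim, we merge
  two neighboring pancakes and drop the two sides between them.

  For the second claim, let $M$ pair the two sides of each pancake of
  $\sigma$. Let $Y'$ consist of the links of $\sigma$ and the pair of its top
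  and bottom sides. Then $\cyc(Y')=1$. We take $Y$ and $\pi$ from
  Lemma~\ref{lem:coupling} and drop the top and bottom sides of $\sigma$ from
  $Y$. The stack $\tau=\pi(\sigma)$ is uniformly random, and its set $Y_\tau$
  of links satisfies $\E|Y_\tau\setminus Y|=O(\log n)$. A stack that misses
  $k$ links of $\tau$ consists of $k+1$ blocks of $\tau$. Hence,
  $d(\sigma,\tau)\le\cost(\sigma,Y_\tau)+3$ by Lemma~\ref{lem:blocks}(i), and
  the claim follows from~(\ref{eq:lipschitz}).
\end{proof}

\section{Runs of Flips on a Random Stack}
\label{sec:runs}

We now turn to the upper bound. We first cut a random target into runs, then
describe how the runs are ordered, and finally count the flips. Our
parameters are
\[
  r=\lfloor\ell-12\log\ell\rfloor,\qquad q=\lfloor n/r\rfloor,\qquad N=qr,
  \qquad m=\lceil\ell^6\rceil,\qquad T=\lceil\ell^7\rceil .
\]

\subsubsection{Runs.}
We picture a stack with $N$ links as the interval $[0,1]$ with $N$ marked
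points. The point $x$ initially lies at depth $x$, and the pancakes are the
intervals into which the marked points divide $[0,1]$. Every point has two
sides. For the moment, we allow flips at unmarked points too; we pay for the
split pancakes later. At any time, the stack consists of finitely many
intervals, rearranged and possibly turned. So a uniformly random point lies
at a uniformly random depth. We ignore events of probability zero, such as
two random points being equal.

\begin{definition}[Run]
  A \emph{run} is a sequence of points $x_1,\dots,x_r$, where one side of
  each point is named its \emph{entry} and the other its \emph{exit}. The
  \emph{pairs} of the run join the exit of $x_i$ to the entry of $x_{i+1}$
  for $1\le i<r$. Its two \emph{ends} are the entry of $x_1$ and the exit of
  $x_r$. To \emph{play} the run is to flip at $x_1,\dots,x_r$ in this order.
  The run is \emph{playable} in a stack if, when we do so, each entry faces
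  up just before its flip.
\end{definition}

Playing a playable run takes $r$ flips and creates its $r-1$ pairs. Let $\mu$
be the uniform distribution on runs. In any stack and for any points
$x_1,\dots,x_r$, exactly one of the $2^r$ choices of entries is playable. So
the playable runs always have measure $2^{-r}$.

A \emph{pool} consists of $q$ independent runs $R_1,\dots,R_q$ with
distribution $\mu$. Their $N$ points are the marked points of our stack
$\sigma$. Let $Z$ be a uniformly random perfect matching of the $2q$ ends,
chosen independently of the pool. The pairs of the runs and the pairs of $Z$
together form a perfect matching $Y^*$ of the inner sides of $\sigma$.

\begin{lemma}
  \label{lem:pool}
  $b(N)\le\E\cost(\sigma,Y^*)+O(\log n)$.
\end{lemma}
\begin{proof}
  Let $M$ be the set of links of a fixed stack with $N$ links. We divide $M$
  in a fixed way into $q$ runs, choose $Z$ at random, and call the resulting
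  matching $Y'$. The cycles of $M$ and $Y'$ correspond to those that $Z$
  forms with the matching that joins the two ends of each run. So
  $\E\cyc(Y')=O(\log n)$ by~(\ref{eq:cycles}).

  For each value of $Z$, we apply Lemma~\ref{lem:coupling}. The symmetry
  $\pi$ is uniform and independent of $Z$. It puts the links of the runs into
  uniformly random order and chooses their entries by fair coins. As
  positions of the links we take $N$ independent uniform numbers, sorted from
  top to bottom. Then the runs form a pool, and $\pi(Y')$ is distributed as
  $Y^*$. The claim follows from~(\ref{eq:lipschitz}).
\end{proof}

\subsubsection{The algorithm.}
We would like to play an arbitrary playable run of the pool, and to repeat
this until the pool is empty. The difficulty is that a run that is left over
has failed many tests and is no longer uniformly distributed. We avoid this
by selecting the runs with the method of Popov and Teixeira~\cite{popov}.

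We extend the pool by infinitely many independent \emph{dummy} runs
$R_{q+1},R_{q+2},\dots$ with distribution $\mu$. Run $R_j$ gets a
\emph{price} $h_j$, where $h_1<h_2<\cdots$ are the points of an independent
Poisson process of rate one. In each step, all playable runs earn
\emph{credit} at the same rate, and we play the first one whose credit reaches
its price; see Algorithm~\ref{algo:runs}. Credit is kept from step to step.
The runs of the pool are the cheapest, so few dummies are played if the
credit is spread evenly.

To spread the credit, we occasionally \emph{shuffle} the stack. We divide it
into $m$ \emph{slices} of thickness $1/m$. Independently in each slice, we cut
at a uniformly random depth, exchange the two parts, and then turn the slice
over with probability $1/2$. A shuffle cuts at fewer than $2m$ places and
takes at most $6m$ flips by Lemma~\ref{lem:blocks}(i).

\begin{algorithm}[t]
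  \caption{Playing the runs}
  \label{algo:runs}
  Let $H_0(R)=0$ for every run $R$\;
  \For{$t=1,\dots,q$}{
    If $T$ divides $t$, shuffle the stack\;
    Let $g_t(R)=2^r$ if $R$ is playable, and $g_t(R)=0$ otherwise\;
    Let $\xi_t$ be the least $\xi$ such that
      $H_{t-1}(R_j)+\xi g_t(R_j)=h_j$ for an unplayed $R_j$\;
    Play this run and let $H_t=H_{t-1}+\xi_tg_t$\;}
\end{algorithm}

Let $D$ be the number of runs of the pool that are never played. Since
exactly $q$ runs are played, $D$ is also the number of played dummies. We
show in Lemma~\ref{lem:left} below that $\E D=O(q/\ell^2)$.

\begin{theorem}
  \label{thm:upper}
  $a(n)\le n+n/\ell+O(n\log\ell/\ell^2)$.
\end{theorem}
\begin{proof}
  Algorithm~\ref{algo:runs} uses $N$ flips for the runs and at most $6mq/T$
  flips for the shuffles. Let $w=rD+2mq/T$. By Lemma~\ref{lem:left} and the
  choice of the parameters, $\E w=O(n/\ell^2)$.

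  The dummies and the shuffles cut at no more than $w$ unmarked points. We
  regard the pancakes as split at these points from the beginning. The final
  stack $\sigma'$ then has between $N$ and $N+w$ links. Call a link of
  $\sigma'$ \emph{settled} if it is one of the $N-q$ pairs of the runs of the
  pool. The algorithm creates all but at most $rD$ of these pairs. Later runs
  flip at new points, so only the shuffles can cut such a pair again. Hence,
  at least $N-q-w$ links are settled, and the number of unsettled links is
  between $q$ and $q+2w$.

  It remains to create the pairs of $Z$. An end of a run of the pool is in no
  settled link. So it lies in an unsettled link, or it is the top or bottom
  side of $\sigma'$. We select the $q$ uppermost unsettled links and let $S$
  be the set of their sides. At most $4w+2$ of the $2q$ ends are outside $S$.
  Without looking at $Z$, we choose a bijection from the ends to $S$ that
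  fixes the ends in $S$. It maps $Z$ to a perfect matching $Z'$ of $S$ with
  $|Z\setminus Z'|\le 4w+2$. The algorithm does not use $Z$. Therefore, $Z'$
  is uniformly random, even given $\sigma'$ and $S$.

  We merge each of the $q+1$ blocks into which the selected links divide
  $\sigma'$ into a single pancake. This gives a stack with $q$ links and a
  uniformly random target $Z'$. We apply an optimal sequence of flips for this
  instance. Its expected cost is $b(q)$, and it preserves all settled links.

  Finally, we keep only one piece of each split pancake. By
  Lemma~\ref{lem:blocks}(ii), we obtain a sequence of flips for $\sigma$ that
  is no longer than before. Links between unsplit pancakes survive, so we
  lose at most $2w$ pairs of $Y^*$. Apart from the missed pairs of $Z'$, which
  are paid for in $b(q)$, we have missed at most $w+(4w+2)+2w$ pairs of
  $Y^*$. Thus $\E\cost(\sigma,Y^*)\le N+b(q)+O(n/\ell^2)$. As $n-N<r$,
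  Lemmas~\ref{lem:ab} and~\ref{lem:pool} give
  \begin{equation}
    \label{eq:recursion}
    b(n)\le n+b(q)+O(n/\ell^2).
  \end{equation}
  Inserting $b(q)\le3q$, we get $b(n)\le n+O(n/\log n)$ for all large $n$. In
  particular, $b(q)\le q+O(n/\ell^2)$. We insert this into
  (\ref{eq:recursion}) and use $q=n/\ell+O(n\log\ell/\ell^2)$.
  Lemma~\ref{lem:ab} transfers the resulting bound from $b$ to $a$.
\end{proof}

We still owe the bound on $D$. The first step is the basic property of soft
local times~\cite{popov}, for which we include the short proof. The
\emph{history} at some moment consists of the shuffles, the played runs, and
the values $\xi_t$ up to this moment. It does not include the indices $j$ of
the played runs.

\begin{lemma}
  \label{lem:soft}
  Given the history up to the definition of $g_t$, the run played in step $t$
  has density $g_t$ with respect to $\mu$, and $\xi_t$ is independent of this
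  run and exponentially distributed with mean one. Given the history up to
  the end of step $t$, the points $(R_j,h_j)$ of the unplayed runs form a
  Poisson process of intensity $d\mu\,dh$ on the region $h>H_t(R)$.
\end{lemma}
\begin{proof}
  The second claim holds for $t=0$ by construction. Suppose that it holds for
  $t-1$. A shuffle uses independent randomness and does not affect it. We map
  each point $(R,h)$ with $g_t(R)>0$ to
  $\bigl(R,(h-H_{t-1}(R))/g_t(R)\bigr)$. The images form a Poisson process of
  intensity $g_t\,d\mu\,d\xi$ on the region $\xi>0$. Since $\int g_t\,d\mu=1$,
  this is a Poisson process of rate one whose points carry independent marks
  of density $g_t$. The algorithm takes its first point, which proves the
  first claim. Given the first point, the later points form a Poisson process
  on $\xi>\xi_t$, which corresponds to $h>H_t(R)$. The points with $g_t(R)=0$
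  are independent of all this, and for them $H_t(R)=H_{t-1}(R)$.
\end{proof}

A run of density $g_t$ consists of $r$ independent uniform points with the
entries that make it playable. Consequently, \emph{the flips of the played
runs take place at uniformly random depths, and these depths and the random
choices of the shuffles are mutually independent}.

Now we set up a table with an entry for each pair of steps,
\[
  I(s,t)=\E\int g_s\,g_t\,d\mu .
\]
An entry would be $1$ if playability in steps $s$ and $t$ were independent.
Most entries are not much larger.

\begin{lemma}
  \label{lem:table}
  For all $s$ and $t$, $I(s,t)\le2^r$. If $|s-t|\ge T$, then
  $I(s,t)\le1+O(r^2/m)$.
\end{lemma}
\begin{proof}
  The first claim holds since $g_s\le 2^r$ and $\int g_t\,d\mu=1$. Let
  $t\ge s+T$, and fix a shuffle between the definitions of $g_s$ and $g_t$.
  Take independent uniform points $x_1,\dots,x_r$, independent of the
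  algorithm. In each of the two steps, one choice of entries for these points
  is playable. If $P$ is the probability that the two choices agree, then
  $I(s,t)=4^r\cdot2^{-r}P=2^rP$.

  Call a point \emph{lonely} if its slice in the shuffle contains no other of
  the $r$ points. Let $z$ be the number of indices $i$ such that $x_i$ shares
  its slice with some $x_j$, $j<i$. At least $r-2z$ points are lonely. The
  points fall into independent uniform slices, and each increases $z$ with
  probability at most $r/m$, whatever the earlier points are. Hence,
  \begin{equation}
    \label{eq:collisions}
    \E\,4^z\le(1+3r/m)^r=1+O(r^2/m).
  \end{equation}

  We condition on the points, on everything before the shuffle, on the
  choices of the shuffle in slices without a lonely point, on the depths of
  the $r$ points right after the shuffle, and on the depths of all later
  flips and the choices of all later shuffles. A lonely point moves to a
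  uniformly random depth in its slice, whether or not the slice is turned.
  So the coins that turn the slices of the lonely points are still
  independent and fair.

  The conditioning fixes the playable entries in step $s$. It also fixes the
  depths of the $r$ points at all later times, and hence how often each point
  is turned after the shuffle. This includes the turns of $x_i$ by flips at
  $x_1,\dots,x_{i-1}$ in step $t$. For a lonely point, the playable entry in
  step $t$ therefore depends only on its own coin, and it changes with this
  coin. The conditional probability of agreement is at most $2^{-(r-2z)}$.
  Thus $2^rP\le\E\,4^z$, and (\ref{eq:collisions}) completes the proof.
\end{proof}

\begin{lemma}
  \label{lem:left}
  $\E D=O(q/\ell^2)$.
\end{lemma}
\begin{proof}
  The number of prices up to $q$ has mean and variance $q$. So the expected
  number of runs of the pool with a price above $q$ is at most $\sqrt q$. By
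  Lemma~\ref{lem:soft}, the expected number of unplayed runs with a price up
  to $q$ is $\E\int\max(q-H_q,0)\,d\mu$. Write
  $\|f\|=(\E\int f^2\,d\mu)^{1/2}$ and $G=\sum_t g_t$. The Cauchy--Schwarz
  inequality and the triangle inequality give
  \[
    \E D\le\sqrt q+\|H_q-G\|+\|G-q\| .
  \]
  In $H_q-G=\sum_t(\xi_t-1)g_t$, the factor $\xi_t-1$ has mean zero and
  variance one, given $g_t$ and the earlier terms. Hence,
  $\|H_q-G\|^2=\sum_tI(t,t)\le q2^r$. For the last term, we sum the table.
  By Lemma~\ref{lem:table},
  \[
    \|G-q\|^2=\sum_{s,t}\bigl(I(s,t)-1\bigr)\le 2qT2^r+O(q^2r^2/m).
  \]
  Since $T2^r=O(n/\ell^5)=O(q/\ell^4)$ and $r^2/m\le1/\ell^4$, both norms are
  $O(q/\ell^2)$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:upper}. Together with
Theorem~\ref{thm:lower}, it settles the conjecture.

\begin{corollary}
  \label{cor:burnt}
  Sorting $n$ burnt pancakes takes $n+n/\log n+O(n\log\log n/\log^2n)$ flips
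  on average. The same estimate holds for all but a fraction $o(1)$ of the
  stacks.
\end{corollary}
\begin{proof}
  Only the second claim is left. We reveal a random stack from top to bottom.
  The completions of two different outcomes for the next pancake are in
  bijection by exchanging and turning at most two pancakes. By
  Lemma~\ref{lem:blocks}(i), this changes the distance to the sorted stack by
  at most $15$. By Azuma's inequality, the distance differs from $a(n)$ by
  more than $\ell\sqrt n$ with probability at most $2e^{-\ell^2/450}$.
\end{proof}

\begin{corollary}
  \label{cor:unburnt}
  Sorting $n$ unburnt pancakes takes between $n-2$ and $n+(1+o(1))\,n/\log n$
  flips on average.
\end{corollary}
\begin{proof}
  The lower bound is from~\cite{cibulka}. For the upper bound, we declare a
  random side of each pancake burnt and apply Theorem~\ref{thm:upper}.
\end{proof}

\section{Runs of Block Moves on a Random Permutation}
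\label{sec:blocks}

Finally, we adapt the method to prefix block moves. We keep the language of
stacks, but nothing is ever turned over. Every side is now either an
\emph{upper} or a \emph{lower} side, and every link has one of each kind.

A move $A\,B\,C\to B\,A\,C$ cuts two links. It joins the top side to the lower
side of $B$, joins the upper side of $C$ to the lower side of $A$, and makes
the upper side of $B$ the top side. If the entry of every link is its lower
side, the move thus creates the same links as two consecutive steps of a run:
first at the deeper link, then at the other one. So a move can create two
good pairs, and it needs only one binary condition to do so.

\begin{theorem}
  \label{thm:blocks}
  The average number of prefix block moves needed to sort a permutation of
  $n$ elements is $n/2+n/(4\log n)+O(n\log\log n/\log^2n)$.
\end{theorem}
\begin{proof}
  \emph{Lower bound.} We use typical stacks and fresh cuts as in the proof of
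  Theorem~\ref{thm:lower}, now with $K=\lfloor n/(2\ell+4\log\ell)\rfloor$.
  Consider a sequence of $k$ moves with $2k\le n-\sqrt n+K$ that leads to a
  typical stack. It has at least $n-\sqrt n$ fresh cuts and at most $K$ other
  cuts. By ordering the two cuts of each move, we can write it as a list of
  cuts in $2^k\ge2^{(n-\sqrt n)/2}$ ways. As before, the number of such lists
  is at most
  \[
    (2n+1)\,n!\,(2en^2/K)^K\le(2n+1)\,n!\,2^{n/2-K}.
  \]
  So these sequences reach at most a fraction $(2n+1)2^{\sqrt n/2-K}$ of the
  $n!$ stacks, and the average is at least $(n+K)/2-O(\sqrt n)$.

  \emph{Upper bound.} We allow only matchings that pair upper with lower
  sides, and only symmetries and bijections that preserve the kind of each
  side. One move puts any block at the bottom of the unsorted part, so
  Lemma~\ref{lem:blocks} holds for rearrangements without turning. The sum in
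  (\ref{eq:cycles}) becomes $\sum_i1/i$. The proofs of
  Lemmas~\ref{lem:coupling} and~\ref{lem:ab} remain valid if we start the walk
  along each cycle at a lower side.

  A run now consists of $2r$ points whose entries are their lower sides, and
  $\mu$ is uniform on $[0,1]^{2r}$. We let $q=\lfloor n/(2r)\rfloor$ and
  $N=2qr$. The $i$-th move of a run cuts at $x_{2i-1}$ and $x_{2i}$. The run
  is playable if, for every $i$, the point $x_{2i-1}$ is the deeper one just
  before this move. Exchanging the names of the two points does not change the
  move. Hence, exactly one of the $2^r$ namings of $r$ given moves is
  playable. Lemmas~\ref{lem:pool} and~\ref{lem:soft} hold with the same
  proofs, and each played move cuts at two independent uniform depths.

  In a shuffle, we again exchange two parts of each slice at a random depth.
  Instead of turning the slices, we then put them into uniformly random order.
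  We have to prove the second claim of Lemma~\ref{lem:table} for this shuffle.
  Let $R$ be a run with distribution $\mu$, independent of the algorithm, and
  define lonely points and $z$ as before. At least $r-2z$ moves of $R$ have
  two lonely points, and $\E\,4^z\le(1+6r/m)^{2r}$.

  We condition on $R$, on everything before the shuffle, on the cuts and the
  new places of the slices that contain several points of $R$, and on the
  depths of all later moves and the choices of all later shuffles. The lonely
  points move to uniform depths in distinct random places among the remaining
  ones. Their joint density, relative to independent uniform depths, is at
  most $\kappa=(1-2r/m)^{-2r}$. Suppose that their depths were independent and
  uniform. Then exchanging the depths of two lonely points of the same move
  would preserve the distribution, and of the at least $2^{r-2z}$ outcomes
  related by such exchanges, at most one is playable in step $t$. So the
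  conditional probability that $R$ is playable in step $t$ is at most
  $\kappa\,2^{-r}4^z$. The number $z$ does not depend on the naming of the
  points within the moves, and exactly one naming is playable in step $s$.
  Therefore,
  \[
    I(s,t)\le4^r\cdot2^{-r}\cdot\kappa\,2^{-r}\,\E\,4^z=1+O(r^2/m).
  \]

  Lemma~\ref{lem:left} follows as before. In the proof of
  Theorem~\ref{thm:upper}, the runs now take $N/2$ moves, and we use
  $w=2rD+2mq/T$. The runs of the pool still have $N-q$ pairs. Both the ends
  and the set $S$ consist of $q$ upper and $q$ lower sides, so the bijection
  can preserve the kinds. In place of (\ref{eq:recursion}), we get
  $b(n)\le n/2+b(q)+O(n/\ell^2)$. Using this twice gives
  $b(n)\le n/2+q/2+O(n/\ell^2)$, and Lemma~\ref{lem:ab} completes the proof.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We determined the first two terms of the average sorting distance for burnt
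pancakes and for prefix block moves, and the first term for unburnt pancakes.
In the first two cases, each wasted cut turns out to be worth $\log n$ bits,
as much as counting allows.

For unburnt pancakes, the second term remains open. There are only $n!$
stacks, so the counting argument forces no waste. Is the average $n+O(1)$?

Our algorithm uses prices, dummies, and shuffles only to make the analysis
possible, and its parameters make sense only for very large $n$. It would be
interesting to prove the same bound for the simple rule that always plays a
longest playable run.

\end{document}
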